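\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cry}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pr}{\noindent{\bf [Proof]} \quad}
\newcommand{\prend}{\hfill \qed \medskip}
\newcommand{\Comm}{{\rm Comm}}
\newcommand{\LCM}{{\rm LCM}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CW}{{\cal W}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The orders of cyclic orbifold constructions of the Leech lattice vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
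\maketitle

\begin{abstract}
Let $V$ be a strongly regular holomorphic vertex operator algebra (VOA) of central charge $24$ with $V_1\neq0$ semisimple. One inner automorphism of $V$, defined by the Weyl vector, is known to give the Leech lattice VOA by an orbifold construction. For each of the $69$ such VOAs, we determine all $n$ for which some automorphism of order $n$, inner or outer, gives the Leech lattice VOA. These $n$ form one arithmetic progression in $62$ cases, and at most four in the others. We also classify the inner automorphisms with this property. As a special case, a Niemeier lattice with Coxeter number $h$ has the Leech lattice as a cyclic $n$-neighbor if and only if $n\geq h$.
\end{abstract}

\section{Introduction}

By the classification of strongly regular holomorphic vertex operator algebras (VOAs) of central charge $24$, there are $69$ such VOAs $V$ whose weight one Lie algebra $V_1$ is nonzero and semisimple \cite{Sc,EMS,BLS}. Write $V_1=\oplus_{j=1}^t\CG_{j,k_j}$, where the simple ideal $\CG_j$ has level $k_j$, dual Coxeter number $h_j^\vee$, lacing number $r_j$ and Weyl vector $\rho_j$. We set
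\[
a=\frac{\dim V_1-24}{24}=\frac{h_j^\vee}{k_j},\qquad \ell=\LCM(r_1k_1,\dots,r_tk_t).
\]
The main theorem of Chigira, Lam and Miyamoto \cite{CLM} concerns the W-element $\alpha=\sum_j\rho_j/h_j^\vee$. It says that the orbifold construction by $\exp(2\pi i\alpha(0))$ gives the Leech lattice VOA $V_\Lambda$. This was first proved with the dimension formula of M\"oller and Scheithauer \cite{ELMS,MS}. The automorphism has order $\ell a$, and \cite{CLM} contains a second one, of order $\ell(a+1)$. The reverse automorphisms attached to W-elements are the generalized deep holes, which have since been classified in \cite{MS2,LM}.

These results concern distinguished constructions. The purpose of this paper is to treat all cyclic orbifold constructions between $V$ and $V_\Lambda$. We call $g\in\Aut(V)$ a \emph{Leech automorphism} if the orbifold construction $\tilde V(g)$ is defined and is isomorphic to $V_\Lambda$. Let $\Omega(V)$ be the set of orders of Leech automorphisms. Equivalently, $n\in\Omega(V)$ if and only if $V$ is a $\bZ_n$-orbifold of $V_\Lambda$.

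\begin{thm}\label{Main}
Let $V$ be a strongly regular holomorphic VOA of central charge $24$ such that $V_1\neq0$ is semisimple.\\
(1) The orders of the inner Leech automorphisms of $V$ are exactly the numbers $\ell(a+j)$ with $j\in\bZ_{\geq0}$.\\
(2) We have $\Omega(V)=\{2^i\ell(a+j)\mid 0\leq i\leq e(V),\ j\in\bZ_{\geq0}\}$, where $e(V)=0$ except in the following seven cases:
\[
\begin{array}{c|l}
e(V)&V_1\\ \hline
1&B_{4,2}^3,\quad A_{8,2}F_{4,2},\quad D_{4,12}A_{2,6}\\
2&B_{2,2}^6,\quad C_{4,2}A_{4,2}^2\\
3&A_{1,4}^{12},\quad D_{4,4}A_{2,2}^4
\end{array}
\]
In particular, the W-element gives the least possible order.
\end{thm}

On the way we classify the inner Leech automorphisms. Let $\CH$ be the Cartan subalgebra containing $\alpha$, and let $L^*$ be the lattice of $\CH$-weights of $V$. Give $x=(\mu,i,j)\in L^*\oplus\Pi_{1,1}$ the norm $\ip{\mu}{\mu}-2ij$. Let $\CW$ be generated by the reflections in those $x$ of positive norm for which $\mu$ is a weight of $V_{1+ij}$.

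\begin{prop}\label{inner}
Let $\beta\in\CH$ and suppose that $g=\exp(2\pi i\beta(0))$ has order $n$. Then $g$ is a Leech automorphism if and only if $n(\beta,1,\ip\beta\beta/2)$ lies in the $\CW$-orbit of $\ell(a\alpha,a,a+1)$. Every inner Leech automorphism of order $\ell a$ is conjugate to $\exp(2\pi i\alpha(0))$.
\end{prop}

Two even unimodular lattices $E,E'$ in the same space are \emph{$n$-neighbors} if $E/(E\cap E')$ is cyclic of order $n$.

\begin{cry}\label{lattice}
A Niemeier lattice with roots and with Coxeter number $h$ has an $n$-neighbor isometric to the Leech lattice if and only if $n\geq h$.
\end{cry}

The cases $n=h,h+1$ come from the holy constructions \cite{CS,Bo85}. The necessity of $n\geq h$, and its sufficiency for prime $n$, are in the book of Chenevier and Lannes \cite{CL}. We do not remove the hypothesis $V_1\neq0$; the case $V_1=0$ is the uniqueness problem for the moonshine VOA, about which we prove nothing.

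Our method extends the Lorentzian construction of \cite{CLM} to outer automorphisms, using H\"ohn's decomposition \cite{Ho} (see also \cite{Mw}). Then $V$ and $V_\Lambda$ correspond to isotropic vectors of one Lorentzian lattice, and the order is minus their inner product. We compute it by means of reflections and a Weyl vector, as Conway and Borcherds did for $\Pi_{25,1}$ \cite{CS,Bo85}. In the inner case, this reflection group and its Weyl vector are known from the theory of automorphic products \cite{DSW,SWW}, and Proposition \ref{inner} is close to that work. The existence of all the orders is reduced to the universality of certain quadratic polynomials. In type $A$ these give the sizes of core partitions; their analogues for other types are studied in \cite{CG}.

In \S2 we collect known results. In \S3 we construct the Lorentzian lattice and obtain a necessary condition on the order. In \S4 we treat inner automorphisms. In \S5 we treat outer automorphisms and complete the proof of Theorem \ref{Main}.

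\section{Preliminary results}

From now on, a holomorphic VOA means a strongly regular holomorphic VOA of central charge $24$.

\subsection{The weight one space $V_1$}\label{s:V1}

By \cite{DM}, either $V_1=0$, or $\dim V_1=24$ and $V\cong V_\Lambda$, or $V_1$ is semisimple with $a>0$. In the last case the conformal vector of $V$ is the Sugawara vector of $V_1$. The form $\ip{\cdot}{\cdot}$ given by the $1$-product equals $k_j(\cdot|\cdot)$ on $\CG_j$, where long roots have norm $2$ for $(\cdot|\cdot)$. Unless we say otherwise, weights are identified with elements of the Cartan subalgebra by $\ip{\cdot}{\cdot}$.

\begin{thm}[\cite{CLM}; {\cite[\S5]{ELMS}}]\label{W}
If $V_1\neq0$ is semisimple, then $\exp(2\pi i\alpha(0))$ is a Leech automorphism of order $\LCM(r_jh_j^\vee)=\ell a$, and $\ip\alpha\alpha=2(a+1)/a$.
\end{thm}

We use Schellekens' list and the groups $\Out(V)\subseteq\Out(V_1)$ as given in \cite[Table 1]{BLS}, and the fact that $V_1\neq0$ determines $V$. The number $a$ is an integer except in the following twelve cases, where it is half an odd integer.
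\begin{equation}\label{twelve}
\begin{array}{l|c|c||l|c|c}
V_1&\ell&\Out(V)&V_1&\ell&\Out(V)\\ \hline
A_{1,4}^{12}&4&M_{12}&D_{4,4}A_{2,2}^4&4&2.S_4\\
B_{2,2}^6&4&S_5&C_{4,2}A_{4,2}^2&4&\bZ_4\\
B_{3,2}^4&4&{\rm Alt}_4&A_{8,2}F_{4,2}&4&\bZ_2\\
B_{4,2}^3&4&S_3&D_{4,12}A_{2,6}&12&S_3\\
B_{6,2}^2&4&\bZ_2&F_{4,6}A_{2,2}&12&1\\
B_{12,2}&4&1&C_{4,10}&20&1
\end{array}
\end{equation}
We have $a=1/2$ exactly for $A_{1,4}^{12}$, $D_{4,12}A_{2,6}$ and $C_{4,10}$.

\subsection{Orbifold construction and standard lifts}\label{s:orb}

An automorphism $g$ of order $n$ is \emph{admissible} if the irreducible $g$-twisted module has weights in $\frac1n\bZ$, and the irreducible $g^i$-twisted modules have positive weights for $0<i<n$. In this case, by \cite{CM,EMS}, the fixed point VOA $V^g$ has $n^2$ irreducible modules $T^{i,j}$, $(i,j)\in\bZ_n^2$. They fuse by addition of indices, $T^{i,j}$ has weights in $ij/n+\bZ$, and $\oplus_jT^{i,j}$ is the $g^i$-twisted module. The orbifold construction is the holomorphic VOA $\tilde V(g)=\oplus_iT^{i,0}$. It has an admissible reverse automorphism $\tilde g$ of order $n$, whose orbifold construction is $V$. The $\tilde g^j$-twisted module is $\oplus_iT^{i,j}$.

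Let $g$ be a Leech automorphism. Up to conjugation,
\[
\tilde g=\hat\tau\exp(-2\pi i\delta(0)),\qquad \tau\in O(\Lambda)=Co_0,\quad \delta\in\bQ\Lambda^\tau,
\]
where $\hat\tau$ is a standard lift and $|\tau|$ divides $n$; see \cite[\S4]{ELMS}. If $\tau$ has frame shape $\prod k^{m_k}$, we set
\[
\epsilon=\frac1{24}\sum_k\frac{m_k}{k},\qquad \CH=V_1^g=\bC\Lambda^\tau,\qquad r=\dim\CH .
\]
The $\CH$-weights of the $\tilde g$-twisted module are the vectors $\mu\in\delta+(\Lambda^\tau)^*$. The lowest conformal weight belonging to $\mu$ is
\begin{equation}\label{ground}
1-\epsilon+\ip\mu\mu/2 ,
\end{equation}
and the twisted Heisenberg operators raise it by multiples of $1/|\tau|$.

The dimension formula of \cite{MS} (see \cite[\S3.2]{ELMS}) gives
$\dim V_1\leq24+\sum_{d|n}c_n(d)\dim\bC\Lambda^{\tau^d}$, where $\sum_{d|n}c_n(d)\gcd(k,d)=n/k$ for $k|n$. This says $a\leq n\epsilon$. So $\epsilon>0$ if $V_1\neq0$ is semisimple. In that case we also have $r>0$, the centralizer of $\CH$ in $V_1$ is a Cartan subalgebra, and $g$ preserves a system of positive roots for it \cite[Lemma 8.1]{Kac}.

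Let $M(\CH)$ be the Heisenberg VOA, let $\Lambda_\tau=\Lambda\cap(\Lambda^\tau)^\perp$, and set
\[
U=\Comm(M(\CH),V^g)=V_{\Lambda_\tau}^{\hat\tau}.
\]
This VOA is strongly regular \cite{CM}, and all its irreducible modules are simple currents \cite{La}. We have $U_1=0$. The irreducible modules other than $U$ have positive weights, because they occur in twisted or untwisted $V_{\Lambda_\tau}$-modules. We denote the irreducible modules by $U(u)$, $u\in D$. By \cite[\S3]{EMS}, the conformal weight modulo $\bZ$ is a nondegenerate quadratic form $q_D$ on the group $D$, and the functions ${\rm ch}\,U(u)/\eta^r$ form a weakly holomorphic modular form of weight $-r/2$ for the Weil representation of $D$.

\subsection{Weyl vectors}

Let $M$ be an even lattice of signature $(r+1,1)$, $r\geq1$. Fix one of the two cones of vectors of negative norm. A \emph{cusp} is a primitive isotropic vector of $M$ on its boundary. Let $(F_x)_{x\in M^*/M}$ be a weakly holomorphic modular form of weight $-r/2$ for the Weil representation, where $F_x$ has exponents in $-\ip xx/2+\bZ$. Let $c(x)$ be the coefficient of $q^{-\ip xx/2}$ in $F_x$. We call $x\in M^*$ a \emph{root} if $\ip xx>0$ and $c(x)\neq0$. The hyperplanes orthogonal to the roots are locally finite, and cut the cone into \emph{chambers}. Each cusp lies in the closure of a chamber.

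\begin{thm}[Borcherds {\cite[Corollary 6.3, Theorems 10.3 and 10.4]{Bo98}}]\label{Bor}
To each chamber $C$ there is attached a vector $w_C\in\bR M$ with the following properties.\\
(1) If an isometry $s$ of $M$ preserves the cone and the map $x\mapsto F_x$, then $w_{sC}=sw_C$.\\
(2) $w_{C'}-w_C=\sum c(x)x$, summed over the roots with $\ip xC<0<\ip x{C'}$.\\
(3) If a cusp $z$ lies in the closure of $C$, then $-24\ip{w_C}{z}$ is the constant term of
$E_2\sum_{x\in(M^*\cap z^\perp)/\bZ z}q^{\ip xx/2}F_x$, where $E_2=1-24q-\cdots$.
\end{thm}

The bilinear form in \cite{Bo98} is the negative of ours.

\section{Orbifold construction and Lorentzian lattices}

In this section we work in either of two settings.
\begin{itemize}
\item[(A)] $g$ is a Leech automorphism of order $n$ with $r>0$, and $\CH$, $U$ are as in \S\ref{s:orb}.
\item[(B)] $V_1\neq0$ is semisimple, $g=1$ and $n=1$. Here $\CH$ is the Cartan subalgebra containing $\alpha$, and $U=\Comm(M(\CH),V)$.
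\end{itemize}
In (B), $\CH$ and $U$ are the same as for the automorphism in Theorem \ref{W}. So $U$ has the properties listed in \S\ref{s:orb} in both settings.

\subsection{Extensions and cusps}

Let $H$ be a positive definite rational quadratic space of dimension $r$. Give $H\oplus D$ the quadratic form $\ip\mu\mu/2+q_D(u)\in\bQ/\bZ$. For a finitely generated isotropic subgroup $I$ of rank $r$, set
\[
V(I)=\bigoplus_{(\mu,u)\in I}M(\bC H)e^\mu\otimes U(u).
\]
This is a simple current extension of $V_{I\cap H}\otimes U$. By the theory of such extensions \cite[\S4]{EMS}, it has a unique structure of a strongly regular VOA. Its irreducible modules are indexed by $I^\perp/I$, and its simple extensions are the $V(I')$ with $I'\supseteq I$. It is holomorphic if and only if $I=I^\perp$.

\begin{lmm}\label{cyclic}
If $I$ and $I'$ are self-dual and $I/(I\cap I')$ is cyclic of order $m$, then a faithful character of this quotient defines an admissible automorphism of $V(I)$ of order $m$, whose orbifold construction is $V(I')$.
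\end{lmm}

\pr
The fixed point VOA is $V(J)$, where $J=I\cap I'$. Every irreducible $V(J)$-module lies in exactly one of the $m$ twisted modules, and this identifies $J^\perp/I$ with $\bZ_m$ \cite{EMS}. Since $J^\perp=I+I'$, the group $I'/J$ maps isomorphically onto $\bZ_m$. So the first twisted module contains a $V(J)$-module of integral weights, and this module generates $I'/J$. The required positivity follows from that of the $U$-modules.
\prend

Take $H=\bQ\Lambda^\tau\subseteq\CH$. Then $V^g=V(I)$ with $I\cap D=0$, and $I^\perp/I=\bZ_n^2$ labels the modules $T^{i,j}$. Define
\[
\Gamma=\{(\mu,i,j/n)\mid i,j\in\bZ,\ \mu\mbox{ is an $\CH$-weight of }T^{i,j}\},
\]
where $(\mu,s,s')$ has norm $\ip\mu\mu-2ss'$. For $x=(\mu,i,j/n)\in\Gamma$ there is a unique $u(x)\in D$ such that $(\mu,u(x))\in I^\perp$ has class $(i,j)$. The map $u:\Gamma\to D$ is a homomorphism with $q_D(u(x))\equiv-\ip xx/2$. It is onto, since the annihilator of its image is $I\cap D=0$. Let $M$ be its kernel.

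We claim that $M=\Gamma^*$. Clearly $M\subseteq\Gamma^*$. Let $y=(\mu,s,s'/n)\in\Gamma^*$. Pairing with $(0,0,1)$ and $(0,n,0)$ gives $s,s'\in\bZ$. Pairing with all of $\Gamma$ then shows that $(\mu,0)\in I^\perp$ and that its class is $(s,s')$. So $y\in M$.

Thus $M$ is even, and Theorem \ref{Bor} applies to $F_x={\rm ch}\,U(u(x))/\eta^r$. The vectors
\[
z_0=(0,0,1),\qquad z_1=(0,n,0)
\]
are cusps, and $\ip{z_0}{z_1}=-n$. In setting (B) we have $\Gamma=L^*\oplus\Pi_{1,1}$.

For a cusp $z$, let $I_z$ be the image of $\Gamma\cap z^\perp$ in $(z^\perp/\bQ z)\oplus D$ under $x\mapsto(\bar x,u(x))$, and set $V_z=V(I_z)$. Then $V_{z_0}=V$ and $V_{z_1}=\tilde V(g)$.

\begin{lmm}\label{cusps}
(1) $V_z$ is holomorphic. If $z$ lies in the closure of a chamber $C$, then
$\dim(V_z)_1=24-24\ip{w_C}{z}$.\\
(2) Let $z,z'$ be cusps such that $x\mapsto(\ip xz,\ip x{z'})$ maps $\Gamma$ onto $\bZ^2$, and set $m=-\ip z{z'}$. Then the character $e^{2\pi i\ip x{z'}/m}$ of $I_z$ defines an admissible automorphism of $V_z$ of order $m$, whose orbifold construction is $V_{z'}$.
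\end{lmm}

\pr
(1) Let $(\bar y,v)\in I_z^\perp$, and choose $x\in\Gamma$ with $u(x)=v$. Then $y-x$ pairs integrally with $\Gamma\cap z^\perp$, so it lies in $M+\bQ z$. Hence $(\bar y,v)\in I_z$, and $I_z$ is self-dual. The sum in Theorem \ref{Bor}(3) is the character $q^{-1}+\dim(V_z)_1+\cdots$ of $V_z$, which gives the formula.

(2) The hypothesis is equivalent to $M\cap(\bQ z+\bQ z')=\bZ z+\bZ z'$. Identify $z^\perp/\bQ z$ and $z'^\perp/\bQ z'$ with $\{z,z'\}^\perp$ by the orthogonal projection $p$. The map $x\mapsto(p(x),u(x))$ on $\Gamma$ has kernel $\bZ z+\bZ z'$. So the two pairings induce a surjection from its image onto $\bZ_m^2$, and $I_z$, $I_{z'}$ are the preimages of the two axes. Now apply Lemma \ref{cyclic}.
\prend

\subsection{Reflections}

If $\ip xx>0$, then $c(x)=\dim U(u(x))_{1-\ip xx/2}$.

\begin{lmm}\label{refl}
Let $x$ be a root. Then $c(x)=1$, the only roots in $\bQ x$ are $\pm x$, and the reflection $s_x$ preserves $\Gamma$ and the map $y\mapsto F_y$.
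\end{lmm}

\pr
The space $A=\oplus_{y\in\Gamma}A^y$, where $A^y=M(\bC\Gamma)e^y\otimes U(u(y))$, is a conformal vertex algebra. Indeed, it is the diagonal part of the tensor product of two abelian intertwining algebras with opposite quadratic forms \cite[\S4]{EMS}, \cite{HS}. In setting (B) it is just $V\otimes V_{\Pi_{1,1}}$.

The subalgebra $\oplus_{y\in\Gamma\cap\bQ x}A^y$ is of CFT-type. Its weight one space is a finite dimensional Lie algebra. Since $U_1=0$, it is the sum of $\bC\Gamma$ and of root spaces $A^y_1$ of dimension $c(y)$. The $1$-product pairs $A_1^x$ and $A_1^{-x}$ nondegenerately, because $U(-u)$ is contragredient to $U(u)$. For $v\in A_1^x$ and $v'\in A_1^{-x}$ we have $[v,v']=\ip v{v'}x$. So there is an $sl_2$-triple $(v,2x/\ip xx,v')$.

The zero weight space of this $sl_2$ in the Lie algebra is $\bC x\oplus x^\perp$, and $sl_2$ acts trivially on $x^\perp$. Hence $c(x)=1$ and no $kx$ with $k\in\bZ$, $k\geq2$, is a root. Applied to $x/2$, this shows that $x/2$ is not a root. So the weight $1$, and hence every odd weight, is absent. This proves the first two assertions.

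The conformal weights in $A^y$ are at least $\ip yy/2$. Therefore $v(0)$ and $v'(0)$ act locally nilpotently on each $A_m$, and $A_m$ is an integrable $sl_2$-module. It follows that $\dim A_m^y=\dim A_m^{s_xy}$ for all $m$ and $y$, which is the last assertion.
\prend

Let $\CW$ be the group generated by the $s_x$. It is transitive on chambers. In setting (B) it is the group defined in \S1. We call $z$ a \emph{Leech cusp} if $V_z\cong V_\Lambda$, that is, if $\dim(V_z)_1=24$. The isometries in Theorem \ref{Bor}(1) permute the Leech cusps.

\begin{prop}\label{Leechcusp}
Suppose that $\Gamma$ has a root, and let $z$ be a Leech cusp. Then $z$ lies in the closure of a unique chamber $C$, and $w_C=\kappa z$ with $\kappa>0$. Moreover:\\
(1) $\ip xx/2\in\kappa\bZ$ for every root $x$, and $\ip xx/2=\kappa$ if $\ip xz=-1$.\\
(2) The Leech cusps form a single $\CW$-orbit.\\
(3) $-\kappa\ip z{z_0}=a+\sum|\ip x{z_0}|$, summed over the roots with $\ip x{z_0}<0<\ip xz$.
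\end{prop}

\pr
A root orthogonal to $z$ would give a nonzero weight in the abelian Lie algebra $(V_z)_1$. So there is none, and $C$ is unique. For $y\in M\cap z^\perp$, the Eichler transformation
\[
x\mapsto x+\ip xz y-\bigl(\ip xy+\tfrac12\ip yy\ip xz\bigr)z
\]
fixes $z$ and acts trivially on $\Gamma/M$. So it fixes $C$ and $w_C$. Since $r>0$, a vector fixed by all these transformations is a multiple of $z$. Thus $w_C=\kappa z$.

(1) Let the root $x$ define a wall of $C$, with $\ip xC<0$. Theorem \ref{Bor} and Lemma \ref{refl} give $s_xw_C=w_C+x$, that is, $\ip xx/2=-\kappa\ip xz$. Hence $\kappa>0$ and $\ip xx/2\in\kappa\bZ$. Every root is $\CW$-conjugate to such a root.

Now let $x$ be any root with $\ip xz=-1$. Then $s_xw_C-w_C=(2\kappa/\ip xx)x$ is a sum of roots which are negative on $C$, and $x$ is one of them. Pairing with $z$ gives $2\kappa/\ip xx\geq1$. So $\ip xx/2=\kappa$.

(2) Let $z'$ be a Leech cusp in the closure of $sC$, $s\in\CW$. Lemma \ref{cusps}(1) gives $\ip{sz}{z'}=0$, and so $z'=sz$.

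(3) Choose a chamber $C_0$ with $z_0$ in its closure. Then $-\ip{w_{C_0}}{z_0}=a$ by Lemma \ref{cusps}(1). Apply Theorem \ref{Bor}(2) to $C_0$ and $C$.
\prend

\begin{thm}\label{nec}
Let $g$ be a Leech automorphism of order $n$ of a holomorphic VOA $V$, with $r>0$ and $\epsilon>0$. Then $n\epsilon\in a+\bZ_{\geq0}$. If $V_1$ is semisimple and the $g$-orbit of the ideal $\CG_j$ has length $c$, then $1/\epsilon\in c\,r_jk_j\bZ$. In particular, $1/\epsilon\in\ell\bZ$.
\end{thm}

\pr
We use setting (A), where $z_1$ is a Leech cusp. By \eqref{ground} there is a root $x=(\mu,i,1/n)$ with $\ip xx/2=\epsilon$. Since $\ip x{z_1}=-1$, we have $\kappa=\epsilon$. The first assertion now follows from Proposition \ref{Leechcusp}(3).

The highest short root of $\CG_j$ (the highest root if $r_j=1$) is fixed by $g^c$. Its restriction $\mu$ to $\CH$ is the average of $c$ orthogonal vectors of norm $2/r_jk_j$. So $\ip\mu\mu/2=1/(c\,r_jk_j)$. As $\mu$ is a weight of $V_1$, some $(\mu,0,j'/n)$ is a root, and Proposition \ref{Leechcusp}(1) applies.
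\prend

\section{Inner automorphisms}

In this section we use setting (B). Set $w=(a\alpha,a,a+1)$ and $n_0=\ell a$. Every inner automorphism of finite order is conjugate to $\exp(2\pi i\beta(0))$ for some $\beta\in\bQ L$, where $L$ is the dual of $L^*$. Its order $n$ is the least positive integer with $n\beta\in L$.

\subsection{Proof of Proposition \ref{inner}}

Set $z_\beta=n(\beta,1,\ip\beta\beta/2)$. The twisted module has weights in $\ip\beta\beta/2+\frac1n\bZ$ \cite[\S3.1]{CLM}. So $z_\beta\in M$ if the automorphism is admissible. Conversely, suppose $z_\beta\in M$. Since $(n\beta,n)$ is primitive in $L\oplus\bZ$, the pair $z_0,z_\beta$ satisfies the hypothesis of Lemma \ref{cusps}(2). Therefore $\exp(2\pi i\beta(0))$ is a Leech automorphism if and only if $z_\beta$ is a Leech cusp. By Theorem \ref{W}, $z_\alpha=\ell w$ is a Leech cusp. Proposition \ref{Leechcusp}(2) now gives the first assertion.

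Parts (1) and (3) of Proposition \ref{Leechcusp} give $1/\kappa\in\ell\bZ$ and $\kappa\ell a\geq a$. Hence $\kappa=1/\ell$, and
\begin{equation}\label{innernec}
\mbox{every inner Leech automorphism has order in }\ell(a+\bZ_{\geq0}).
\end{equation}
If $n=\ell a$, then the sum in part (3) is empty for both $z_\alpha$ and $z_\beta$. So every root separating their chambers is orthogonal to $z_0$. Such a root is $(\mu,0,j)$, with $\mu$ a root of $V_1$ and $j\in\bZ$. Its reflection sends $z_\beta$ to $z_{s_\mu\beta+j\mu^\vee}$, and the coroot $\mu^\vee$ lies in $L$. Hence $\beta$ is conjugate to $\alpha$ modulo $L$ under the Weyl group of $V_1$. This proves Proposition \ref{inner}.

\subsection{Construction from the coroot lattice}

Let $Q^\vee\subseteq L$ be the coroot lattice. In the rest of this section, a long root is identified with its coroot. For $\gamma,\xi\in Q^\vee$ with components $\gamma_j,\xi_j$, set
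\[
B(\gamma,\xi)=a\ip\gamma\xi=\sum_jh_j^\vee(\gamma_j|\xi_j),\qquad
\hgt(\gamma)=a\ip\alpha\gamma=\sum_j(\rho_j|\gamma_j),
\]
\[
f(\gamma)=\tfrac12B(\gamma,\gamma)+\hgt(\gamma).
\]
We call $\hgt(\gamma)$ the height of $\gamma$. We call $\gamma$ \emph{good} if every prime which divides all the integers $\hgt(\xi)+B(\gamma,\xi)$, $\xi\in Q^\vee$, also divides $n_0$. For example, $\gamma$ is good if it is orthogonal to a simple coroot.

\begin{lmm}\label{inversion}
If $\gamma$ is good, then $\beta=2(\alpha+\gamma)/\ip{\alpha+\gamma}{\alpha+\gamma}$ defines an inner Leech automorphism of order $\ell(a+1+f(\gamma))$.
\end{lmm}

\pr
Set $b=a+1+f(\gamma)=a\ip{\alpha+\gamma}{\alpha+\gamma}/2$. An Eichler transformation at $z_0$ sends $\ell w$ to $\ell(a(\alpha+\gamma),a,b)$. Exchanging the last two coordinates, we see that
\[
z=\ell(a(\alpha+\gamma),b,a)=\ell b\,(\beta,1,\ip\beta\beta/2)
\]
is a Leech cusp. It remains to show that $\beta$ has order exactly $\ell b$ modulo $L$.

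If not, there is a prime $p$ with $p|\ell b$ and $\ell a(\alpha+\gamma)\in pL$. Since $z$ is primitive, $p\nmid n_0$. A root of $\CG_j$ lies in $L^*$ and equals $\xi/k'$, where $\xi$ is its coroot and $k'\in\{k_j,r_jk_j\}$. So $p$ divides $(\ell/k')(\hgt(\xi)+B(\gamma,\xi))$. As $\ell/k'$ divides $n_0$, the prime $p$ divides the second factor for every coroot $\xi$. This contradicts the goodness of $\gamma$.
\prend

\begin{prop}\label{univ}
For each of the $69$ Lie algebras $V_1$, every integer $N\geq0$ equals $f(\gamma)$ for some good $\gamma$.
\end{prop}

Theorem \ref{Main}(1) follows from \eqref{innernec}, Theorem \ref{W}, Lemma \ref{inversion} and Proposition \ref{univ}. For a Niemeier lattice VOA we have $U=\bC$, $\ell=1$ and $a=h$, and the self-dual subgroups $I$ are the even unimodular lattices in $\bQ L$. So Corollary \ref{lattice} follows too, by Lemmas \ref{cyclic} and \ref{cusps}.

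\subsection{Proof of Proposition \ref{univ}}\label{s:univ}

A polynomial is \emph{universal} if it represents every integer $N\geq0$. The values $T(x)=2x^2+x$, $x\in\bZ$, are the triangular numbers. We use the following results; see \cite{Di} for the first three.
\begin{itemize}
\item[(N1)] A positive integer $\not\equiv0,4,7\pmod8$ is a sum of three squares without a common factor (Legendre, Gauss).
\item[(N2)] $T(x)+T(y)+2T(z)$ and $T(x)+2T(y)+3T(z)$ are universal (Liouville).
\item[(N3)] $x^2+y^2+3z^2$ represents every positive integer prime to $3$ (Dirichlet).
\item[(N4)] For $A_{m-1}$, $\sum_\gamma q^{f(\gamma)}=\prod_{k\geq1}(1-q^{mk})^m/(1-q^k)$ \cite{GKS}, and $f$ is universal if $m\geq4$ \cite{GO}.
\item[(N5)] $x(3x+1)+y(3y+2)+z(3z+3)$ is universal \cite{Sun}.
\end{itemize}

The positive long roots of $\CG_j$ have all the heights $1,\dots,h_j^\vee-1$, because a suitable simple reflection lowers the height of a non-simple one by $1$. Since $f(\theta)=h_j^\vee+\hgt(\theta)$ for a long root $\theta$, the ideal $\CG_j$ represents $0,\dots,h_j^\vee-1$. Let $h=\max h_j^\vee$. If $V_1$ is not simple, or is $A_{24}$, $B_{12}$ or $D_{24}$, then every long root is orthogonal to a simple coroot. So the proposition holds for $N<h$, unless $V_1$ is $A_6$ or $C_4$.

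Call $\xi\in Q^\vee$ a \emph{$d$-vector} if $\hgt(\xi)=d$ and $B(\xi,\xi)=4d$. Then $f(x\xi)=dT(x)$.

\begin{lmm}\label{Gauss}
Let $d|n_0$ and let $\xi_1,\xi_2,\xi_3$ be mutually orthogonal $d$-vectors. Suppose that every residue class modulo $d$ contains a value $f(\gamma_0)<h+d$ with $\gamma_0$ orthogonal to all $\xi_i$. Then every $N\geq h$ is the value of $f$ at a good vector.
\end{lmm}

\pr
Write $N=f(\gamma_0)+dm$ with $m\geq0$. By (N1), $8m+3=\sum(4x_i+1)^2$, where the $4x_i+1$ have no common factor. Then $\gamma=\gamma_0+\sum x_i\xi_i$ satisfies $f(\gamma)=N$. It is good, because $\hgt(\xi_i)+B(\gamma,\xi_i)=d(4x_i+1)$.
\prend

We now go through Schellekens' list, omitting the levels.

\medskip
\noindent{\bf Case 1: $V_1$ has a proper ideal of type $A_m$ $(m\geq3)$, $A_1^3$, $A_2^3$, $B_2^2$, $B_3$, $B_4$ or $C_4$.}
This covers $43$ Lie algebras. All vectors in a proper ideal are good, so it is enough that $f$ is universal on the ideal. For $A_m$ this is (N4), and for $A_1^3$ we have $f=T(x)+T(y)+T(z)$. For $C_4$ see Case 6.

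The types $A_2^3$ and $B_2^2$ contain orthogonal long roots of heights $1,1,2$. For $B_m$ we have $f=\frac12\sum_c((2m-1)x_c^2+cx_c)$, where $c=1,3,\dots,2m-1$ and $\sum x_c$ is even. The parity condition can be ignored, since $f$ is invariant under $x_{2m-1}\mapsto-1-x_{2m-1}$. Taking $x_7=0$ for $B_4$, we have to solve, respectively,
\begin{align*}
12N+6&=(6x+1)^2+(6y+1)^2+(6z+2)^2,\\
40N+35&=(10x+1)^2+(10y+3)^2+(10z+5)^2,\\
56N+35&=(14x+1)^2+(14y+3)^2+(14z+5)^2 .
\end{align*}
Reduction modulo $4$ and modulo $3$, $5$ or $7$ shows that every representation given by (N1) has this form, up to order and signs.

\medskip
\noindent{\bf Case 2:} $D_{16}E_8$, $E_8^3$, $D_{12}^2$, $D_{10}E_7^2$, $D_8^3$, $E_6^4$, $D_6^4$, $D_4^6$, $E_8B_8$, $E_7B_5F_4$, $D_5C_3A_1^2$, $D_4A_2$, $E_6G_2^3$, $E_6B_2A_2$, $D_6A_1^2$, $D_5A_1$.

Let $2d$ be the Coxeter number of the ideal written first. The number of its roots of height $d$ is the number of its exponents $\geq d$, which is at least $3$. These roots are $d$-vectors. They are mutually orthogonal, since there are no roots of height $0$ or $2d$. In the first twelve cases another simple ideal has dual Coxeter number $\geq d$, and so represents $0,\dots,d-1$. For the last four, note that $G_2$ represents $0,1,2,3$, that $A_2$ and $B_2$ represent $0,1,2,4$, and that $A_1$ represents $0,1,3,6$. So Lemma \ref{Gauss} applies in all cases.

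\medskip
\noindent{\bf Case 3:} $C_8F_4^2$, $C_{10}B_6$.

The ideal $C_m$ has orthogonal long roots $\theta_i$ of height $i$, $1\leq i\leq m$. Take $d=m+1$ and $\xi_i=\theta_i+\theta_{d-i}$. Another ideal has dual Coxeter number $d$, so Lemma \ref{Gauss} applies.

\medskip
\noindent{\bf Case 4:} $A_{24}$, $D_{24}$, $B_{12}$, $B_6^2$.

We give $\xi_1,\xi_2,\xi_3$, together with long roots orthogonal to them whose heights are less than $d$ and cover all nonzero residues modulo $d$ up to sign. These roots, their negatives and $0$ serve as $\gamma_0$. In types $A$ and $D$, the standard basis vector $e_i$ $(i\geq0)$ contributes $i$ to the height. In type $B$, $e_c$ ($c$ odd) contributes $c/2$.
\begin{itemize}
\item $A_{24}$, $d=25$. Take $e_{i+12}+e_{i+16}-e_i-e_{i+3}$ for $i=0,1,2$. The unused indices $6,\dots,11,15,19,\dots,24$ give the heights $1,\dots,9,13,14,15$.
\item $D_{24}$, $d=23$. Take $e_i+e_{23-i}$ for $i=0,1,2$. The roots $e_j-e_3$, $4\leq j\leq14$, give the heights $1,\dots,11$.
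\item $B_{12}$, $d=23$. Take $2e_{23}$, $e_1+e_9+e_{15}+e_{21}$ and $e_3+e_7+e_{17}+e_{19}$. Differences inside the two quadruples give the heights $1,\dots,10$, and $e_{11}+e_{13}$ has height $12$.
\item $B_6^2$, $d=11$. Take $2e_{11}$ and $e_1+e_5+e_7+e_9$ in the first ideal, and $2e_{11}$ in the second. The other coordinates of the second ideal give the heights $1,\dots,8$.
\end{itemize}

\noindent{\bf Case 5:} $C_5G_2A_1$, $F_4A_2$.

For $C_5G_2A_1$, take the long roots of heights $3,2,1$ in the three ideals. On their span $f=3T(x)+2T(y)+T(z)$, which is universal by (N2). The span is orthogonal to the simple coroot $\theta_1$ of $C_5$, so its vectors are good.

For $F_4$ we use the long roots $\pm e_i\pm e_j$ and $\rho=\frac12(11,5,3,1)$. The roots $e_1-e_2$ and $e_2+e_4$ have height $3$ and span a lattice $P$ of type $A_2$. In the corresponding coordinates, $f+1=X^2-XY+Y^2$ with $X=3x+1$, $Y=3y+1$. The six units of $\bZ[e^{2\pi i/3}]$ represent all invertible classes modulo $3$. So $f+1$ takes on $P$ every value $s^2+3s'^2$ with $3\nmid s$. Applying (N3) to $3m+1$ and to $3m+2$, we find:
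\begin{equation}\label{F4}
f|_P+9y^2\ \mbox{ and }\ f|_P+9y^2+6y\ \mbox{ both represent all of }3\bZ_{\geq0}.
\end{equation}
In the ideal $A_2$ with simple roots $\theta,\theta'$, the vector $x(\theta+\theta')+y(\theta-\theta')$ has value $3x^2+2x+9y^2$, and $3x^2+2x$ takes the values $0,1,5$. This represents every $N\neq2$, and $2<h$. These vectors are good, since $(1,1,1,-1)$ is orthogonal to them and has height $9$, while $n_0=18$.

\medskip
\noindent{\bf Case 6:} $C_4$ $(n_0=10)$, $A_6$ $(n_0=7)$.

For $C_4$ write $\gamma=\sum x_i\theta_i$ and $y_i=10x_i+i$. Then $\sum y_i^2=10m$ with $m=2f(\gamma)+3$. The vectors $\gamma$ correspond bijectively to the sets $\{|y_i|\}$ with one element in each of the classes $\pm1,\dots,\pm4$ modulo $10$. For $A_6$ set $y=\rho+7\gamma\in\bZ^7$. Then $\sum y_i^2=14m$ with $m=f(\gamma)+2$. The vectors $\gamma$ correspond bijectively to the complete residue systems $\{y_i\}$ modulo $7$ with sum $0$.

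In both cases, $\gamma$ is good if and only if $\gcd(y_i)=1$, and the residue conditions are unchanged on multiplying by an integer prime to $n_0$. Let $R(m)$ be the number of $\gamma$ with a given $m$, and $R^*(m)$ the number of good ones. Then $R(m)=\sum R^*(m/k^2)$, summed over $k$ prime to $n_0$ with $k^2|m$.

Write $\eta_k$ for $q^{k/24}\prod_{i\geq1}(1-q^{ki})$. By the triple product identity and (N4), the series $\sum R(m)q^m$ are the left hand sides of
\[
\frac{\eta_4\eta_{10}\eta_{20}^3}{\eta_2}=\frac16\sum_{m\ {\rm odd}}(S(m)-b(m))q^m,\qquad
\frac{\eta_7^7}{\eta_1}=\frac18\sum_m(S(m)-b(m))q^m .
\]
In the first identity $S(m)=\sum_{k|m,\,5\nmid m/k}k$, and $\sum b(m)q^m$ is the newform $\eta_2^2\eta_{10}^2=q-2q^3-q^5+\cdots$. In the second, $S(m)=\sum_{k|m}(\frac{m/k}{7})k^2$ and the newform is $\eta_1^3\eta_7^3=q-3q^2+\cdots$. These are identities of modular forms of weight $2$ and level $20$, and of weight $3$ and level $7$. The Sturm bounds are $6$ and $2$. Both sides are $q^3+q^5+O(q^7)$ in the first case and $q^2+O(q^3)$ in the second, which proves the identities.

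By M\"obius inversion, $R^*(m)$ is a positive multiple of $S^*(m)-b^*(m)$. Here $S^*$ is multiplicative, with $S^*(p^k)=S(p^k)-S(p^{k-2})$ for $p\nmid n_0$, $k\geq2$, and $S^*(p^k)=S(p^k)$ otherwise; $b^*$ is defined likewise. Since $m>1$, it suffices to prove $S^*(p^k)>|b^*(p^k)|$ for $k\geq1$. We use Deligne's bound.

For $C_4$ we have $S^*(5^k)=5^k$ and $|b^*(5^k)|=1$. For the other odd primes,
\[
S^*(p^k)=p^k+p^{k-1},\qquad |b^*(p^k)|\leq(k+1)p^{k/2}+(k-1)p^{k/2-1}.
\]
The inequality follows from $2\sqrt p<p+1$ if $k=1$, and from $k+1\leq3^{k/2}$ if $k\geq2$. For $A_6$ we have $S^*(7^k)=7^{2k}$ and $|b^*(7^k)|=7^k$. For $p\neq7$,
\[
S^*(p^k)=p^{2k}+\left(\tfrac p7\right)p^{2k-2},\qquad |b^*(p^k)|\leq(k+1)p^k+(k-1)p^{k-2}.
\]
The inequality follows from $(\frac27)=1$ and $k+1\leq2^k$ if $p=2$, and from $10k+8<8\cdot3^k$ if $p\geq3$.

\medskip
The six cases contain $43+16+2+4+2+2=69$ Lie algebras. This completes the proof of Proposition \ref{univ}.

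\section{Proof of the main theorem}

It remains to prove part (2). Let $g$ be a Leech automorphism of order $n$. By Theorem \ref{nec},
\begin{equation}\label{form}
n=s\ell(a+j),\qquad s\ell=1/\epsilon,\qquad s\in\bZ_{>0},\quad j\in\bZ_{\geq0}.
\end{equation}
If $a$ is an integer, then $n\in\ell(a+\bZ_{\geq0})$, and (2) follows from (1). So we may assume that $V_1$ is in the list \eqref{twelve}.

\subsection{The upper bound}\label{s:upper}

Let $2^i$ be the exact power of $2$ dividing $s$. Since $a+\bZ_{\geq0}$ is stable under multiplication by positive odd integers, $n\in2^i\ell(a+\bZ_{\geq0})$. We have to show $i\leq e(V)$.

Suppose $i\geq1$. By \eqref{form}, the exact powers of $2$ in $1/\epsilon$ and in $n$ are $2^{i+2}$ and $2^{i+1}$. Since $|\tau|$ divides $n$, Lemma \ref{A1} shows that $(1/\epsilon,r)$ is one of
\[
(8,8),\ (24,4),\ (16,6),\ (16,4),\ (32,4),\ (32,2),\ (48,2),\ (80,2),\ (144,2).
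\]
In particular $i\leq3$. Now $r$ is the number of $g$-orbits on the simple roots of $V_1$, and $c\,r_jk_j$ divides $1/\epsilon$ by Theorem \ref{nec}. This gives the following.
\begin{itemize}
\item $B_{12,2}$ has $r=12$; $C_{4,10}$ has $r=4$ and $\ell=20$; $F_{4,6}A_{2,2}$ has $r\geq5$ and $\ell=12$. None of these occurs.
\item $A_{8,2}F_{4,2}$ has $r\geq8$; $D_{4,12}A_{2,6}$ has $r\geq3$ and $\ell=12$; $B_{4,2}^3$ has $r\geq8$, or else $r=4$ and $c=3$. So $i=1$ in these cases.
\item $C_{4,2}A_{4,2}^2$ has $r\geq6$, so $i\leq2$.
\item For $B_{2,2}^6$, the value $i=3$ would force the cycle type $2^14^1$ on the six ideals. A faithful action of $S_5$ on six points has no such element. So $i\leq2$.
\end{itemize}

There remain $B_{3,2}^4$ and $B_{6,2}^2$. Here $3|r$, so $\tau=4^6$ and $1/\epsilon=16$. It follows that $g$ exchanges the simple ideals in pairs. Write weights in the standard orthonormal coordinates for $(\cdot|\cdot)$. A highest weight $\lambda$ of an affine submodule of $V$ has integral Sugawara weight, so $(\lambda|\lambda+2\rho)\in\bZ$, where $\rho=\sum\rho_j$. Each non-integral coordinate of $\lambda$ contributes $3/4$ modulo $\bZ$. So the number of such coordinates is divisible by $4$. It is also divisible by $3$, and hence is $0$ or $12$.

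Therefore the restriction to $\CH$ of any weight of $V$ has the form $\mu=\frac12(x,x)$ with $x\in\bZ^6$. As the level is $2$, we get $\ip\mu\mu/2\in\frac18\bZ$. But by \eqref{ground}, a weight $\mu$ of $T^{0,1}\subseteq V$ satisfies $\frac{15}{16}+\ip\mu\mu/2\in\frac14\bZ$. This is a contradiction. So $i\leq e(V)$ in all cases.

\subsection{Four outer automorphisms}\label{s:four}

For $c=2,4,6,8$, let $\tau$ have frame shape $2^44^4$, $4^6$, $2^14^16^112^1$, $4^28^2$, respectively. Then $\epsilon=1/(4c)$ and $r=8,6,4,4$. By Lemma \ref{A2}, $\hat\tau^{2c}=1$ and there is $v\in\Lambda^\tau$ with $\ip vv=2c$. Set $\delta=v/(2c)$ and $\tilde g=\hat\tau\exp(-2\pi i\delta(0))$. Then $\tilde g^{2c}=1$ and $\ip\delta\delta/2=\epsilon$.

By \eqref{ground}, the twisted module has a vector of conformal weight $1$ and $\CH$-weight $\delta$. So $\tilde g$ is admissible, and its orbifold construction has a nonabelian, hence semisimple, weight one space. Theorem \ref{nec} gives $\frac12\leq a\leq|\tilde g|\epsilon\leq\frac12$. Therefore
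\begin{equation}\label{base}
|\tilde g|=2c,\qquad a=1/2,\qquad \ell\,|\,4c .
\end{equation}

Let $V^\circ$ be the holomorphic VOA with $V_1^\circ=A_{1,4}^{12}$. The nontrivial $2$-elements of $M_{12}$ have cycle types $1^42^4$, $1^44^2$, $1^22^18^1$, $2^6$, $2^24^2$ and $4^18^1$. Each type is a single conjugacy class. We denote the first three by $\pi_2$, $\pi_4$, $\pi_8$. Squaring takes $\pi_8$ to $\pi_4$, and $\pi_4$ to $\pi_2$.

\begin{lmm}\label{uc}
For $c=2,4,8$, the VOA $V^\circ$ has a Leech automorphism $g_c$ of order $2c$ which permutes the simple ideals with cycle type $\pi_c$.
\end{lmm}

\pr
By \eqref{base} the orbifold construction by $\tilde g$ is $V^\circ$. Let $g_c$ be the reverse automorphism. It has $r$ cycles on the ideals. A cycle of length $c'$ gives one pair $\pm\mu$ of nonzero $\CH$-weights of $V_1^\circ$, with $\ip\mu\mu/2=1/(4c')$. The weight $\delta$ shows that some cycle has length $c$. This determines the type.
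\prend

\subsection{The case where $\ell=4$}

Here $V_1$ has rank $12$. Let $\CH$ be the Cartan subalgebra containing $\alpha$. Let $\nu\in\Aut(V)$ preserve $\CH$ and the simple roots, and assume that the order $c$ of $\nu$ on $\CH$ is a power of $2$. Note that $\alpha\in\CH^\nu$.

\begin{lmm}\label{glue}
Let $\beta\in\CH^\nu$ define an inner Leech automorphism $g$ of order $2m$. Then $\nu$ permutes a basis of $\CH$ as an element of $M_{12}$. If its type is $\pi_c$, then $2cm\in\Omega(V)$.
\end{lmm}

\pr
By \eqref{innernec}, $m$ is odd. Since $r=12$ and $4|(1/\epsilon)$, the isometry $\tau$ belonging to $g$ is $2^{12}$ (Lemma \ref{A1}). So $\epsilon=1/4$ and $D$ is a $2$-group.

Let $V'=V(I')$ be the extension of $V^g$ given by the self-dual subgroup of $\bZ_{2m}^2$ generated by $(2,0)$ and $(0,m)$. By Lemma \ref{cyclic}, $V'$ is the orbifold construction from $V_\Lambda$ by the involution $\tilde g^m$. Theorem \ref{nec} shows that $V'$ has $a=1/2$ and $\ell|4$. Hence $V'\cong V^\circ$, and $\CH$ is a Cartan subalgebra of $V_1'$. Also by Lemma \ref{cyclic}, $V$ is the orbifold construction from $V'$ by an automorphism $\psi$ of order $m$, given by a character of $I'$. This character is trivial on the $2$-group $I'\cap D$. So $\psi$ lies in the torus $\exp(\CH(0))$.

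Since $\nu$ commutes with $g$, it preserves the isomorphism class of each $T^{i,j}$. So its restriction to $V^g$ extends to an automorphism $\nu'$ of $V'$ preserving each summand $T^{i,j}$ \cite[Theorem 3.3]{Sh}. Then $\nu'$ commutes with $\psi$. Hence $\psi^c=\prod_{k=0}^{c-1}\nu'^k\psi\nu'^{-k}$ lies in $\exp(\CH^\nu(0))$, and so does $\psi$, because $\gcd(c,m)=1$.

If a root of $V_1'$ vanished on $\CH^\nu$, its root vector would be fixed by $\psi$. It would then be a root of $V_1$ vanishing on $\alpha$, which is impossible. So $\nu'$ preserves a positive system of $V_1'$, and permutes its twelve simple roots through $\Out(V')=M_{12}$. This proves the first assertion.

Suppose the type is $\pi_c$. After conjugation, we may assume that $g_c$ preserves $\CH$ and induces the same permutation. Then $(V_1')^{g_c}=\CH^\nu$. We now use setting (A) for $g_c$. There $V'=V(I_0)$ and $V_\Lambda=V(I_1)$, where $I_0/(I_0\cap I_1)\cong\bZ_{2c}$. As $\psi\in\exp(\CH^\nu(0))$, it is given by a character of $I_0$. Hence $V\cong V(I_2)$ for a self-dual $I_2$ with $I_0/(I_0\cap I_2)\cong\bZ_m$.

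Let $J=I_0\cap I_1\cap I_2$. In the finite group $J^\perp/J$, the subgroups $I_2/J$ and $I_0/J$ have the same $2$-part, while $I_1/J$ and $I_0/J$ have the same odd part. Therefore $I_2/(I_1\cap I_2)\cong\bZ_{2c}\times\bZ_m$. This group is cyclic, and Lemma \ref{cyclic} gives $2cm\in\Omega(V)$.
\prend

\begin{prop}\label{rank12}
If $\ell=4$, then $2^i\ell(a+j)\in\Omega(V)$ for $1\leq i\leq e(V)$ and $j\geq0$.
\end{prop}

\pr
We first choose $\nu$ of order $c=2^{e(V)}$ on $\CH$. It exists by \eqref{twelve}, except that $D_{4,4}A_{2,2}^4$ needs an argument. In that case, Lemma \ref{glue} with $\beta=\alpha$ shows that a nontrivial $2$-element of $\Out(V)$ has $\dim\CH^\nu\leq8$. So a Sylow $2$-subgroup, which has order $16$, acts faithfully on the diagram $A_2^4$. It preserves the $3$-part of $L/Q^\vee$. Since $L^*/L\cong D$ is a $2$-group, this $3$-part is a self-dual ternary code of length $4$, that is, the tetracode. So the subgroup is a Sylow $2$-subgroup of $GL_2(3)$, and it has an element of order $8$.

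For $A_{1,4}^{12}$ we take $\nu$ of type $\pi_8$. In the other five cases $\dim\CH^\nu\geq8,6,3$ for $c=2,4,8$, respectively. The type in Lemma \ref{glue} is determined by the order and by $\dim\CH^\nu$, so it is $\pi_c$.

We apply Lemma \ref{glue} to $\nu$ and its powers. For $j=0$ we take $\beta=\alpha$. For $j\geq1$ it suffices, by Lemma \ref{inversion}, to represent every $N\geq0$ by a good $\nu$-fixed vector.
\begin{itemize}
\item For $B_{2,2}^6$, $B_{4,2}^3$ and $C_{4,2}A_{4,2}^2$, $\nu$ fixes the coroots of a proper ideal $B_2^2$, $B_4$ or $C_4$. So Case 1 of \S\ref{s:univ} applies.
\item For $A_{1,4}^{12}$, the cycles $1^22^1$ give $f=T(x)+T(y)+2T(z)$ on a proper ideal, and (N2) applies.
\item For $D_{4,4}A_{2,2}^4$, choose coordinates on $D_4$ with $\rho=(3,2,1,0)$ such that $\nu$ at most changes the sign of the last one. On the vectors $(z,y,x,0)$, $f$ is the polynomial in (N5). The parity of $x+y+z$ is corrected by $z\mapsto-1-z$.
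\item For $A_{8,2}F_{4,2}$, $\nu$ fixes the coroots of $F_4$, and four orthogonal roots of $A_8$ of heights $2,4,6,8$. The root of height $6$ gives $9y^2+6y$. The negatives of those of heights $8$ and $4$ give the values $1$ and $5$. So \eqref{F4} represents every $N\neq2$, by vectors which are good as in Case 5. A long root of $F_4$ represents $2$.
\end{itemize}
This proves the proposition.
\prend

\subsection{The case $D_{4,12}A_{2,6}$}

\begin{prop}\label{J}
If $V_1=D_{4,12}A_{2,6}$, then $12m\in\Omega(V)$ for every odd $m\geq1$.
\end{prop}

\pr
Take $c=6$ in \S\ref{s:four}. Let $\CO=\bZ[\omega]$, $\omega=e^{2\pi i/3}$. By Lemma \ref{A2}, $\Lambda^\tau=\CO\oplus\CO$, where $(X,Y)$ has norm $4|X|^2+8|Y|^2$. Choose $v=(1,1)$. Then $\delta+(\Lambda^\tau)^*$ consists of the vectors
\[
\mu=\tfrac1{12}(X,Y),\qquad X\equiv1\ ({\rm mod}\ 2\sqrt{-3}),\qquad Y\equiv1\ ({\rm mod}\ \sqrt{-3}),
\]
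and $\ip\mu\mu/2=(|X|^2+2|Y|^2)/72$. The three vectors $\frac1{12}(1,\omega^k)$ are mutually orthogonal and have $\ip\mu\mu/2=1/24$. By \eqref{ground} they are $\CH$-weights of the weight one space of the orbifold construction. For $A_{1,4}^{12}$ this would require three $6$-cycles on twelve ideals. So by \eqref{base} the orbifold construction is $V$. We use setting (A) with $n=12$.

For odd $k$, the equation $|X|^2+2|Y|^2=k$ has $6\sigma(k)+18\sigma(k/3)$ solutions, where $\sigma$ is the divisor sum. Indeed, the theta series equals
$1+\sum_k(6\sigma(k)-12\sigma(k/2)+18\sigma(k/3)-36\sigma(k/6))q^k$,
since both lie in $M_2(\Gamma_0(6))$ and begin with $1+6q+6q^2$. Write $m=3^bm_0$ with $3\nmid m_0$. Subtracting the count for $k=m$ from that for $k=3m$, we find $4\cdot3^{b+2}\sigma(m_0)$ solutions for $k=3m$ with $X$ and $Y$ prime to $3$. Since $\sigma(p^i)>\sigma(p^{i-2})$, M\"obius inversion shows that one of them is primitive in $\Lambda^\tau$. Multiplying $X$ and $Y$ by units, we obtain $\mu\in\delta+(\Lambda^\tau)^*$ such that $\ip\mu\mu/2=m/24$ and $12\mu$ is primitive in $\Lambda^\tau$.

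By \eqref{ground}, $x=(\mu,\frac{m-1}2,\frac1{12})$ is a root with $\ip xx/2=1/24$. So
\[
z'=s_xz_1=z_1+24x=(24\mu,12m,2)
\]
is a Leech cusp, and $\ip{z'}{z_0}=-12m$. The twisted module has a Heisenberg operator of weight $1/12$. Hence $(\mu+\lambda,0,\frac1{12})\in\Gamma\cap z_0^\perp$ for all $\lambda\in(\Lambda^\tau)^*$. Its inner product with $z'$ is $m+2\ip\lambda{12\mu}$, which equals $1$ for a suitable $\lambda$. Thus $z_0,z'$ satisfy the hypothesis of Lemma \ref{cusps}(2), and $12m\in\Omega(V)$.
\prend

Part (1), \S\ref{s:upper} and Propositions \ref{rank12} and \ref{J} give part (2). This completes the proof of Theorem \ref{Main}. \qed

\appendix
\section{Some elements of the Conway group $Co_0$}

The first lemma is read off from the table of frame shapes in \cite[Table 1]{HL}, which is reproduced in \cite[Theorem A.1]{CLM}.

\begin{lmm}\label{A1}
The frame shapes with $r=12$ are $2^{12}$ and $1^63^6$, with $1/\epsilon=4$ and $3$. The elements with $r>0$ such that $1/\epsilon$ is an integer divisible by $8$, and by a higher power of $2$ than $|\tau|$ is, are the following.
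\[
\begin{array}{l|c|c||l|c|c}
\mbox{frame shape}&1/\epsilon&r&\mbox{frame shape}&1/\epsilon&r\\ \hline
2^44^4&8&8&2^216^2/4^18^1&32&2\\
2^14^16^112^1&24&4&2^16^18^124^1/4^112^1&48&2\\
4^6&16&6&4^120^1&80&2\\
2^48^4/4^4&16&4&12^2&144&2\\
4^28^2&32&4&&&
\end{array}
\]
\end{lmm}

\begin{lmm}\label{A2}
Let $c$ and $\tau$ be as in \S\ref{s:four}. Then $\hat\tau^{2c}=1$, and $\Lambda^\tau$ has a vector of norm $2c$. If $c=6$, then $\Lambda^\tau\cong\sqrt2A_2\oplus2A_2$.
\end{lmm}

\pr
The order of $\hat\tau$ divides $2|\tau|$. It equals $|\tau|$ if $\ip\lambda{\tau^{|\tau|/2}\lambda}$ is even for all $\lambda\in\Lambda$, which holds when $\tau^{|\tau|/2}$ has frame shape $1^82^8$. This gives $\hat\tau^{2c}=1$. The Gram matrix for $c=6$ is in \cite{HL}.

For $c=2,4$, take $\tau\in M_{24}$ and the vector $(4,\dots,4)/\sqrt8$ supported on a $c$-cycle. For $c=8$, start with a permutation of shape $4^6$ in $M_{24}$. Its cycles pair off into three octads, which span the invariant Golay codewords. By self-duality, some codeword meets exactly two cycles in an odd number of points. Composing with the sign change on this codeword gives frame shape $4^28^2$. This element fixes a vector $(\pm4,\dots,\pm4)/\sqrt8$ supported on two of the other cycles, which has norm $16$.
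\prend

\end{document}
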